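\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mptd}{\mathcal{P}(\mathbb{T}^d)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Brenier's theorem for stochastic optimal transport}
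\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the optimal transport of a measure toward a random target which is revealed over time. We prove that, when the initial measure is absolutely continuous, the optimal control is unique and is given by an adapted flow of maps. The filtration is arbitrary, the cost may be random, and the target only has to be reachable at finite cost. The optimal measure stays absolutely continuous before the final time, the value function is differentiable there, and its derivative gives the optimal feedback. The proof rests on a Sobolev estimate for optimal velocities and on a uniqueness principle for the continuity equation which holds for arbitrary measures. The same tools show that trajectories do not cross in first order mean field control with common noise, and that harmonic maps into the Wasserstein space are unique for smooth positive boundary data.
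\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
This paper describes the best way to move a distribution of mass whose destination is only discovered along the way. The problem was introduced by Bertucci \cite{Be} under the name of stochastic optimal transport. We prove for it the analogues of the structure theorems of classical optimal transport: the optimizer is unique, it is induced by a map, and its trajectories do not cross.

\subsection*{Optimal transport toward a random target}
One is given a measure $\mu$ on the torus and a random measure $\nu$. A velocity field has to be chosen, using at each time only the information available, so as to bring $\mu$ onto $\nu$ at time $T$ at least expected cost. The analysis of \cite{Be} concerns the value of this problem, which is characterized, for two classes of targets, as a viscosity solution of a Hamilton-Jacobi-Bellman (HJB) equation on the set of probability measures. The theory of such equations has grown quickly since, see for instance \cite{DJS,BL,BEHZ,Be2}.

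Much less is known about the optimizers. A smooth value function would provide an optimal feedback. However, as stressed in \cite{Be}, the value function is not smooth and mass may have to be split, which is why relaxed controls and relaxed super-differentials are used there.

For a deterministic target, the theorem of Brenier \cite{Br91} says that no splitting occurs if $\mu$ is absolutely continuous. It was extended to more singular measures by McCann \cite{Mc95}, and to other costs by Gangbo and McCann \cite{GM}, McCann \cite{Mc01} and Bernard and Buffoni \cite{BB}. The proofs have two steps. A potential is shown to be differentiable almost everywhere, so that the initial momentum of a particle is a function of its position. The Euler-Lagrange equation then determines the trajectory. With a random target the second step is lost. The momentum contains a martingale which is one of the unknowns, and two particles with the same position and velocity could react differently to the same news.

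When there are finitely many scenarios, the problem is a multi-marginal one, and one can argue from one date to the next as for Wasserstein barycenters, see Gangbo and \'Swi\k{e}ch \cite{GS}, Agueh and Carlier \cite{AC}, Kim and Pass \cite{KP}, and Pass \cite{Pa} for a continuum of marginals. In continuous time, the problem of a single particle with quadratic cost is solved by Bank, Soner and Vo\ss{} \cite{BSV}. Cardaliaguet and Souganidis \cite{CS} construct solutions with bounded density for first order mean field games with common noise and regular terminal cost. To our knowledge, neither uniqueness nor the existence of an optimal map was known for stochastic optimal transport when information arrives continuously, even for the quadratic cost. We prove both for every filtration, every reachable target and a large class of costs.

\subsection*{Regularity of optimal velocities and uniqueness of flows}
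We replace the Euler-Lagrange equation by the following argument. Blur an optimal solution with a Gaussian of size $r$. This raises the cost by $O(r^2)$. It also mixes particles with different velocities, and averaging those velocities lowers the cost by their conditional variance. By optimality, this variance is $O(r^2)$. This is an $H^1$ bound on the velocity, relative to the transported measure. We then show that such a bound forbids trajectories to branch or to merge, whatever the measure is.

Obtaining Sobolev bounds by comparing a minimizer with its perturbations goes back, in this setting, to Brenier \cite{Br99}, see also Santambrogio \cite{Sa} and Graber and M\'esz\'aros \cite{GrM}. The uniqueness principle is a commutator estimate in the manner of DiPerna and Lions \cite{DL}, Ambrosio \cite{Am} and Ambrosio and Trevisan \cite{AT}. Those works need a bound on the density with respect to a reference measure. The form we use needs none, and it requires exactly the quantity that optimality controls. For the quadratic cost we give a second argument, under a weaker assumption on $\mu$. It uses the backward flow of a one-sided Lipschitz field, as in \cite{BJM,LS}.

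\subsection*{Organisation of the paper}
Section \ref{sec:pb} presents the problem and the main results. Section \ref{sec:plans} lifts controls to random measures on paths, and Section \ref{sec:value} deals with the value function. The uniqueness principle is proved in Section \ref{sec:ce} and applied to optimal controls in Section \ref{sec:opt}. Sections \ref{sec:quad} and \ref{sec:harm} treat the quadratic cost and harmonic maps. We list some open questions in Section \ref{sec:concl}.

\subsection*{Notation}
\begin{itemize}
\item Functions on $\T^d=\R^d/\mathbb Z^d$ are identified with periodic functions, and paths are lifted to $\R^d$ when needed. We set $e_t(\gamma)=\gamma_t$. The Borel $\sigma$-field of $\T^d$ is $\mathcal B$.
\item A function $u$ is $K$-semiconcave if $u-K|\cdot|^2$ is concave on $\R^d$. Its super-differential is $\partial^+u$.
\item $\Ent(m)=\int m\log m$ if $m$ has a density, and $+\infty$ otherwise.
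\item For $\kappa\in\mathcal P(\T^d\times\R^d)$, $\kappa^\pm$ is the image of $\kappa$ by $(x,\xi)\mapsto x\pm\xi$, and $\|\kappa\|^2=\int|\xi|^2d\kappa$.
\item A function $U$ on $\mptd$ is differentiable at $m$, with $D_\mu U(m,\cdot)=p$, if $U(\kappa^+)=U(m)+\int p(x)\cdot\xi\,d\kappa+o(\|\kappa\|)$, uniformly over the $\kappa$ whose first marginal is $m$.
\item $G$ is a standard Gaussian vector and $\theta_r$ is the law of $rG$ in $\T^d$. Given $m\in\mptd$ and $v\in L^2(m)$, we take $Z$ of law $m$ independent of $G$, and we set
\begin{equation}\label{defV}
\V_r(m,v)=\bE\Big[\big|v(Z)-\bE[v(Z)\,|\,Y]\big|^2\Big],\qquad Y=Z+rG\in\T^d .
\end{equation}
The symbols $\bE$, $\Var$ and $\Cov$ always refer to these auxiliary variables. For smooth $v$ and $m>0$, $r^{-2}\V_r$ tends to $\int|\nabla v|^2dm$ as $r\to0$.
\end{itemize}

\section{The problem and the main results}\label{sec:pb}
\subsection{Statement of the problem}
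We fix $T>0$ and a probability space $(\Omega,\mathcal A,\mathbb P)$, with a filtration $(\F_t)_{t\le T}$ which contains the null sets. The target $\nu$ is an $\F_T$-measurable random element of $\mptd$. The cost satisfies the following.

\begin{hyp}\label{hyp:L}
The function $L:\Omega\times[0,T]\times\T^d\times\R^d\to\R$ is progressively measurable and $\mathcal C^2$ in $(x,\alpha)$. There exist $k\ge2$ and $0<\lambda\le\Lambda$ such that, $D$ being the derivative in $(x,\alpha)$,
\[
L\ge\lambda|\alpha|^k,\qquad D^2_{\alpha\alpha}L\ge\lambda\,\mathrm{Id},\qquad L+|DL|+|D^2L|\le\Lambda(1+|\alpha|^k).
\]
\end{hyp}
Up to an additive constant, this covers $\frac12|\alpha|^2$, Riemannian metrics with drifts and potentials, and $(1+|\alpha|^2)^{k/2}$. No continuity in time is required. We omit $\omega$, and often $t$, from the arguments of $L$. Constants $C$ depend on $d,T,k,\lambda,\Lambda$, and further dependences are shown by an index. Taylor's formula gives
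\begin{equation}\label{taylor}
L(x+\xi,\alpha+\zeta)\le L+D_xL\cdot\xi+D_\alpha L\cdot\zeta+C(1+L+|\zeta|^k)(|\xi|^2+|\zeta|^2),
\end{equation}
where the right side is evaluated at $(x,\alpha)$.

\begin{Def}
A control from $\mu$ to $\nu$ is a pair $(m,v)$, where $m$ is a continuous adapted $\mptd$-valued process and $v$ is a progressively measurable vector field, such that, almost surely, $v\in L^1(m_tdt)$ and, in the weak sense,
\begin{equation}\label{ce}
\partial_tm+\dive(vm)=0,
\end{equation}
with $m_0=\mu$ and $m_T=\nu$. Its cost is
\[
J(m,v)=\E\left[\int_0^T\int_{\T^d}L(t,x,v_t(x))\,m_t(dx)dt\right].
\]
The infimum of the costs is denoted by $U(\mu)$.
\end{Def}
In \cite{Be}, a distribution of velocities is allowed at each point. Replacing it by its mean lowers the cost, strictly unless it is a Dirac mass. Hence the two problems have the same value and the same optimizers. We identify two controls if they have the same $m$ and if their velocities agree $d\mathbb P\,dt\,dm_t$ almost everywhere.

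\begin{hyp}\label{hyp:fin}
There exists $\mu\in\mptd$ such that $U(\mu)<\infty$.
\end{hyp}
This holds if $\nu$ is $\F_s$-measurable for some $s<T$, and sufficient conditions for jump and diffusion targets are given in \cite{Be}. We shall see that $U$ is then finite everywhere. Both hypotheses are in force from now on.

For $t<T$ and an $\F_t$-measurable random measure $\mm$, the conditional value is
\[
\U_t(\mm)=\essinf\ \E\left[\int_t^T\int_{\T^d}L(s,x,v_s(x))\,m_s(dx)ds\,\Big|\,\F_t\right],
\]
over the controls on $[t,T]$ from $\mm$ to $\nu$. Proposition \ref{prop:version} provides a random function $U_t$ on $\mptd$ such that $\U_t(\mm)=U_t(\mm)$. It plays the role of $U(t,\cdot,\nu_t)$ in the Markovian setting of \cite{Be}.

\subsection{Main results}
\begin{Theorem}\label{thm:main}
Assume that $\mu$ is absolutely continuous. Then there is a unique optimal control $(m,v)$ from $\mu$ to $\nu$. There is a measurable map $X:\Omega\times\T^d\to\mathcal C([0,T],\T^d)$, with $X_0(x)=x$ and $X_t$ measurable for $\F_t\otimes\mathcal B$ up to null sets, such that almost surely:
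\begin{itemize}
\item[(i)] $m_t=(X_t)_\#\mu$ for all $t\in[0,T]$, and $\dot X_t(x)=v_t(X_t(x))$ for $dt\otimes\mu$ almost every $(t,x)$;
\item[(ii)] for all $t<T$, $X_t$ is injective outside a $\mu$-null set;
\item[(iii)] for all $t<T$, $m_t$ is absolutely continuous.
\end{itemize}
Every minimizing sequence $(m^n,v^n)$ satisfies $\E[\sup_tW_1(m^n_t,m_t)]\to0$. If the density of $\mu$ is bounded by $M$, then for $b<T$ and $0<r\le1$,
\begin{equation}\label{universal}
\E\left[\int_0^b\V_r(m_t,v_t)dt\right]\le C_bMr^2,\qquad \E\Big[\sup_{t\le b}\Ent(m_t)\Big]\le C_bM.
\end{equation}
\end{Theorem}
The constant $C_b$ depends neither on the target nor on the filtration. The next result shows that the feedback formula, which is derived formally in \cite{Be}, is correct. We set $H(t,x,p)=\sup_\alpha\{-p\cdot\alpha-L(t,x,\alpha)\}$.

\begin{Theorem}\label{thm:feedback}
Let $t<T$. Almost surely, $U_t$ is convex, Lipschitz for $W_1$, and differentiable at every absolutely continuous measure, where its derivative is the gradient of a semiconcave function. If $\mu$ is absolutely continuous, then for almost every $t$, almost surely,
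\[
v_t(x)=-D_pH\big(t,x,D_\mu U_t(m_t,x)\big)\quad\text{for $m_t$ almost every }x.
\]
\end{Theorem}

For the quadratic cost we recover the form of the theorem of Brenier and McCann. We call a set small if it is covered by countably many Lipschitz images of $\R^{d-1}$.

\begin{Theorem}\label{thm:quad}
Assume that $L=\frac12|\alpha|^2$ and that $\mu$ vanishes on small sets. Then there is a unique optimal control, and it is induced by a map $X$ as in Theorem \ref{thm:main}, which satisfies (i) and (ii). For each $t<T$, almost surely, there is a convex function $\varphi_t$ on $\R^d$ such that the lifted trajectories satisfy
\begin{equation}\label{brenier}
\E[X_T(x)\,|\,\F_t]=\nabla\varphi_t(X_t(x))\quad\text{for $\mu$ almost every }x .
\end{equation}
Almost surely, for all $t<T$, $m_t$ vanishes on small sets, and $\|m_t\|_\infty\le(1-t/T)^{-d}\|\mu\|_\infty$ if $\mu$ has a bounded density.
\end{Theorem}
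The last bound is attained when $\mu$ is the Lebesgue measure and $\nu$ is a fixed Dirac mass.

Inside the time interval, no assumption on $\mu$ is needed, and the particles may interact. Let $F:\Omega\times[0,T]\times\mptd\to[0,\infty]$ be progressively measurable, with
\begin{equation}\label{hypF}
F(t,\theta_r*m)\le F(t,m)+\Lambda r^2\quad\text{for all }r\in(0,1],\ m\in\mptd .
\end{equation}
Examples are $F=0$, convex congestion costs $\int f(m(x))dx$, the constraint $m\le M$, and non-convex interactions $\iint W(x-y)\,dm\,dm$ with $W\ge0$ semiconcave.

\begin{Theorem}\label{thm:mather}
Let $\mu\in\mptd$ be arbitrary. Let $(m,v)$ minimize $J(m,v)+\E\int_0^TF(t,m_t)dt$ among the controls from $\mu$ to $\nu$, with a finite minimum. Then, almost surely, there is exactly one probability measure $\eta$ on the integral curves of $v$ whose marginals are the $m_t$. For every $t\in(0,T)$, $\eta$ is concentrated on a set of curves on which $e_t$ is injective.
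\end{Theorem}

\begin{Rem}
A minimizer of a problem with a terminal cost is a minimizer for its own terminal measure. Hence Theorem \ref{thm:mather} applies to first order mean field control problems and potential mean field games, with or without common noise. With local couplings, we do not know of an earlier proof even in the deterministic case.
\end{Rem}

\section{From controls to random measures on paths}\label{sec:plans}
Let $t<T$. A \emph{plan} on $[t,T]$ is a random probability measure $\Pi$ on $\mathcal C([t,T],\T^d)$ whose image by the restriction to $[t,s]$ is $\F_s$-measurable for every $s$. We denote by $\bar\E$ the expectation under $\mathbb P(d\omega)\Pi(\omega,d\gamma)$, and by $\G_t$ the $\sigma$-field generated by $\F_t$ and $\gamma_t$. We set
\[
A_{s,s'}(\gamma)=\int_s^{s'}L(\tau,\gamma_\tau,\dot\gamma_\tau)d\tau,\qquad J(\Pi)=\bar\E[A_{t,T}],
\]
with $A_{t,T}=+\infty$ if $\gamma$ is not absolutely continuous. A plan is \emph{optimal} if its cost is finite and minimal among the plans with the same marginals at times $t$ and $T$.

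\subsection{Existence of optimal plans}
\begin{Lemma}\label{lem:compact}
Let $(\Pi_n)$ be plans with bounded costs. There are convex combinations $\tilde\Pi_n$ of $\{\Pi_j:j\ge n\}$, with deterministic weights, which converge weakly, almost surely, to a plan $\Pi$. Moreover $J(\Pi)\le\limsup J(\Pi_n)$.
\end{Lemma}
\begin{proof}
Take a countable family $(f_i)$ of continuous functions, bounded by $1$, which determines weak convergence. The sequence $(2^{-i}\int f_i\,d\Pi_n)_i$ is bounded in $L^2(\Omega,\ell^2)$. By Mazur's lemma and an extraction, there are convex combinations for which all the $\int f_i\,d\tilde\Pi_n$ converge almost surely.

By Fatou's lemma, $\liminf\int A_{t,T}\,d\tilde\Pi_n<\infty$ almost surely. By Tonelli's theorem, $A_{t,T}$ is lower semicontinuous with compact sub-level sets. So, for almost every $\omega$, a subsequence is tight, and therefore the whole sequence converges. Adaptedness passes to almost sure limits. The bound on the cost follows from lower semicontinuity and Fatou's lemma.
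\end{proof}

A plan of finite cost induces a control: $m_s=(e_s)_\#\Pi$, and $v_s(x)$ is the mean of the left derivative $\dot\gamma_s$ under $\Pi$ given $\gamma_s=x$. By the uniform convexity of $L$, almost surely,
\begin{equation}\label{jensen}
\int_t^T\!\!\int L(x,v_s(x))\,dm_s\,ds+\frac\lambda2\int\!\!\int_t^T|\dot\gamma_s-v_s(\gamma_s)|^2ds\,d\Pi\le\int A_{t,T}\,d\Pi .
\end{equation}
The converse is an adapted version of the superposition principle, see \cite{Am,LSZ} for related statements.

\begin{Lemma}\label{lem:super}
For every control $(m,v)$ of finite cost, there is a plan $\Pi$ with marginals $m_s$ such that $J(\Pi)\le J(m,v)$. If $v$ minimizes $J(m,\cdot)$, then $\Pi$ induces $(m,v)$ and is almost surely concentrated on integral curves of $v$.
\end{Lemma}
\begin{proof}
Set $m^r=\theta_r*m$ and $v^r=\theta_r*(vm)/m^r$. This pair solves \eqref{ce}, and $\int\|v^r_s\|_{\mathcal C^1}ds<\infty$ almost surely. The flow of $v^r$ is adapted and defines a plan $\Pi^r$ with marginals $m^r_s$. In the notation of \eqref{defV}, $v^r(Y)=\bE[v(Z)|Y]$. Jensen's inequality and \eqref{taylor} give $J(\Pi^r)\le J(m,v)+Cr^2(1+J(m,v))$. We obtain $\Pi$ from Lemma \ref{lem:compact} with $r=1/n$.

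Assume that $v$ is minimal, and let $(m,\tilde v)$ be induced by $\Pi$. By \eqref{jensen}, $\tilde v$ is minimal too and $\dot\gamma=\tilde v(\gamma)$. Strict convexity gives $\tilde v=v$.
\end{proof}

\begin{Cor}\label{cor:exist}
For every $t<T$ and every $\F_t$-measurable $\mm$, there is an optimal plan from $\mm$ to $\nu$, and it satisfies $\U_t(\mm)=\bar\E[A_{t,T}|\F_t]$. The optimal controls are those induced by optimal plans. Let $\Pi$ be optimal on $[0,T]$ with initial marginal $\mu$. Then its restriction to $[t,T]$ is optimal, and so is $\Pi(\,\cdot\,|\gamma_0\in B)$ whenever $\mu(B)>0$.
\end{Cor}
\begin{proof}
Take a plan of finite cost which ends at $\nu$, and draw $y$ according to $\mm$, independently of $\gamma$. Let $\xi\in[0,1)^d$ represent $y-\gamma_t$. The path $\gamma_s+\frac{T-s}{T-t}\xi$ defines a plan of finite cost from $\mm$ to $\nu$. An optimal plan then exists by Lemma \ref{lem:compact}. The correspondence with controls follows from \eqref{jensen} and Lemma \ref{lem:super}. Since controls can be pasted along events of $\F_t$, a minimizer of the expected cost attains the essential infimum. The last two claims follow by concatenating controls and by mixing plans.
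\end{proof}

\subsection{An energy bound which does not depend on the target}
The proof below is the hole filling argument of Giaquinta and Giusti \cite{GG}.

\begin{Lemma}\label{lem:energy}
If $\Pi$ is optimal on $[t,T]$, then $\bar\E[A_{t,s}\,|\,\G_t]\le C(T-s)^{1-k}$ for all $s\in[t,T)$.
\end{Lemma}
\begin{proof}
Set $E(s)=\bar\E[A_{t,s}|\G_t]$, which is at most $E(T)<\infty$. Take $s<s'\le T$, and let $h\in[0,1)^d$ represent $\gamma_t-\gamma_s$. Let $\tilde\gamma_\tau$ be equal to $\gamma_t$ on $[t,s]$, to $\gamma_\tau+\frac{s'-\tau}{s'-s}h$ on $[s,s']$, and to $\gamma_\tau$ afterwards. This change is non-anticipative and keeps the end points. With $C_0=2^{k-1}\Lambda/\lambda$,
\[
A_{t,s'}(\tilde\gamma)\le C_0A_{s,s'}(\gamma)+C(s'-s)^{1-k}.
\]
We may perform the change on any event of $\G_t$. So optimality gives $E(s')\le C_0(E(s')-E(s))+C(s'-s)^{1-k}$, that is,
\[
E(s)\le\vartheta E(s')+C(s'-s)^{1-k},\qquad\vartheta=1-C_0^{-1}.
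\]
Choose $\varrho\in(0,1)$ with $\varrho^{k-1}>\vartheta$, and iterate along the times $T-\varrho^j(T-s)$. The resulting series converges and $\vartheta^jE(T)\to0$.
\end{proof}

\section{Regularity of the value function}\label{sec:value}
\subsection{Moving the initial measure}
Let $\Pi$ be an optimal plan on $[t,T]$ from $\mm$ to $\nu$. For a Lipschitz function $\beta$ with $\beta(t)=1$ and $\beta(T)=0$, we define an $\F_t\otimes\mathcal B$-measurable function $p_t$ by
\begin{equation}\label{defp}
p_t(\gamma_t)=\bar\E\left[\int_t^T\big(\beta D_xL+\dot\beta D_\alpha L\big)(s,\gamma_s,\dot\gamma_s)\,ds\,\Big|\,\G_t\right].
\end{equation}
It does not depend on $\beta$. Indeed, if $\beta'$ is another choice and $\zeta$ is bounded and $\G_t$-measurable, the paths $\gamma+\eps(\beta-\beta')\zeta$ have the same end points as $\gamma$, so the first variation of the cost in $\eps$ vanishes.

\begin{Lemma}\label{lem:shift}
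There is a constant $K=C_{T-t}$ such that $|p_t|\le K$ and, for every $\F_t$-measurable $\kappa$ with first marginal $\mm$ and $\|\kappa\|<\infty$, almost surely,
\begin{equation}\label{star}
\U_t(\kappa^+)\le\U_t(\mm)+\int\big(p_t(x)\cdot\xi+K|\xi|^2\big)\,\kappa(dx,d\xi).
\end{equation}
If $L=\frac12|\alpha|^2$, then \eqref{star} holds with $K=\frac1{2(T-t)}$.
\end{Lemma}
\begin{proof}
Let $s=(t+T)/2$, and let $\beta$ decrease linearly from $1$ to $0$ on $[t,s]$ and vanish afterwards. Lemma \ref{lem:energy} bounds $p_t$.

Assume first that $|\xi|\le\sqrt d$ under $\kappa$. Given $(\omega,\gamma)$, draw $\xi$ from the conditional law of $\kappa$ given $x=\gamma_t$. The path $\gamma+\beta\xi$ defines a plan from $\kappa^+$ to $\nu$. By \eqref{taylor}, its action is at most
\[
A_{t,T}(\gamma)+\xi\cdot\int_t^T(\beta D_xL+\dot\beta D_\alpha L)\,d\tau+C_{T-t}\big(1+A_{t,s}(\gamma)\big)|\xi|^2 .
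\]
We take the conditional expectation given $\G_t$ and $\xi$, and use Lemma \ref{lem:energy} again. This gives \eqref{star}. In general, we replace $\xi$ by its representative in $[0,1)^d$ when $|\xi|>\sqrt d$. This does not change $\kappa^+$, and since $p_t$ is bounded it only changes $K$.

For the quadratic cost we take $\beta$ affine on $[t,T]$. The expansion of the action is then exact for every $\xi$.
\end{proof}

\begin{Prop}\label{prop:version}
For each $t<T$, there is an $\F_t$-measurable random function $U_t$ on $\mptd$ such that $\U_t(\mm)=U_t(\mm)$ almost surely, for every $\F_t$-measurable $\mm$. Almost surely, with $K$ as in \eqref{star} and $m$ the first marginal of $\kappa$:
\begin{itemize}
\item[(P1)] $U_t$ is convex and Lipschitz for $W_1$;
\item[(P2)] $U_t(\kappa^+)+U_t(\kappa^-)\le2U_t(m)+2K\|\kappa\|^2$ for all $\kappa$;
\item[(P3)] $U_t(\kappa^+)\le U_t(m)+K\|\kappa\|^2$ for all finitely supported $\kappa$ under which $\xi$ is centered given $x$.
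\end{itemize}
The function $U=\E[U_0]$ has the same properties.
\end{Prop}
\begin{proof}
Optimal couplings can be chosen measurably \cite[Corollary 5.22]{Vi}. So \eqref{star} gives $|\U_t(\mm)-\U_t(\mm')|\le C_{T-t}W_1(\mm,\mm')$. We define $U_t=\U_t$ on a countable dense set of deterministic measures, and extend it by continuity. The identity $\U_t(\mm)=U_t(\mm)$ holds by pasting if $\mm$ takes its values in this set, and then in general by approximation.

Convexity follows by mixing plans. The inequalities (P2) and (P3) follow from \eqref{star}, since the linear terms cancel. By continuity, it is enough to check each property on finitely supported measures with rational atoms and weights, so a single null set is discarded.
\end{proof}

\subsection{Semiconcave potentials}
\begin{Lemma}\label{lem:potential}
Let $U:\mptd\to\R$ satisfy (P1), (P2) and (P3), and let $m\in\mptd$. There is a $K$-semiconcave function $u$ on $\T^d$ such that
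\begin{equation}\label{subgrad}
U(m')\ge U(m)+\int u\,d(m'-m)\quad\text{for all }m'\in\mptd .
\end{equation}
If $m$ is absolutely continuous, then $U$ is differentiable at $m$ and $D_\mu U(m,\cdot)=\nabla u$. If the density of $m$ is bounded by $M$, then
\begin{equation}\label{heatlower}
U(\theta_r*m)\ge U(m)-KdMr^2 .
\end{equation}
\end{Lemma}
\begin{proof}
\textit{Step 1: the potential.} By inf-convolution, $U(m+\cdot)$ extends to a convex Lipschitz function on the space of measures of zero mass, with the Kantorovich-Rubinstein norm. Let $\ell$ be a sub-gradient at $0$. The Lipschitz function $u_0(x)=\ell(\delta_x-\delta_0)$ represents $\ell$, and so satisfies \eqref{subgrad}. Define
\[
u(x)=\sup_\pi\int\big(u_0(x+\xi)-K|\xi|^2\big)\pi(d\xi),
\]
where $\pi$ ranges over the centered, finitely supported probability measures on $\R^d$. Then $u$ is periodic, $u_0\le u\le\max u_0$, and $u-K|\cdot|^2$ is the concave envelope of $u_0-K|\cdot|^2$.

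Let $m'$ be finitely supported, and choose one $\pi$ at each of its atoms. This defines a measure $\kappa$ as in (P3), and
\[
\int u_0\,d\kappa^+-K\|\kappa\|^2\le U(\kappa^+)-K\|\kappa\|^2-U(m)+\int u_0\,dm\le U(m')-U(m)+\int u\,dm .
\]
Taking the supremum, we obtain \eqref{subgrad} for such $m'$, and then for all $m'$ by continuity.

\textit{Step 2: differentiability.} Let $m$ be absolutely continuous. The function
\[
\varepsilon(x,\delta)=\sup_{0<|\xi|\le\delta}|\xi|^{-1}|u(x+\xi)-u(x)-\nabla u(x)\cdot\xi|
\]
is bounded and tends to $0$ with $\delta$ for $m$ almost every $x$. By \eqref{subgrad},
\[
U(\kappa^\pm)\ge U(m)\pm\int\nabla u(x)\cdot\xi\,d\kappa-\|\varepsilon(\cdot,\delta)\|_{L^2(m)}\|\kappa\|-2\,\mathrm{Lip}(u)\,\delta^{-1}\|\kappa\|^2 .
\]
The inequality for $\kappa^+$ is the required lower bound. The inequality for $\kappa^-$, together with (P2), gives the upper bound.

\textit{Step 3: proof of \eqref{heatlower}.} By semiconcavity, $g=\theta_r*u-u$ satisfies $g\le Kdr^2$. Since $\int g\,dx=0$, we get $\int g^-dx\le Kdr^2$. Hence $\int g\,dm\ge-KdMr^2$, and we conclude with \eqref{subgrad}.
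\end{proof}

\begin{Prop}\label{prop:momentum}
Let $\Pi$ be an optimal plan from any $\mu$ to $\nu$, which induces $(m,v)$. Let $p_t$ be associated with its restriction to $[t,T]$.
\begin{itemize}
\item[(a)] For each $t<T$, almost surely, the potential $u_t$ given by Lemma \ref{lem:potential} for $U_t$ at $m_t$ satisfies $p_t(x)\in\partial^+u_t(x)$ for $m_t$ almost every $x$.
\item[(b)] For almost every $t$, almost surely, $p_t(x)=-D_\alpha L(t,x,v_t(x))$ for $m_t$ almost every $x$.
\end{itemize}
\end{Prop}
\begin{proof}
Apply \eqref{star} with $\xi=\xi_0\mathbf 1_B(x)$, where $\xi_0\in\mathbb Q^d$ and $B$ belongs to a countable algebra which generates $\mathcal B$. Together with \eqref{subgrad}, this gives, almost surely and for all such $\xi_0$ and $B$,
\[
\int_B\big(u_t(x+\xi_0)-u_t(x)-p_t(x)\cdot\xi_0-K|\xi_0|^2\big)m_t(dx)\le0 .
\]
This proves (a).

For (b), let $t$ be a Lebesgue point of the map $s\mapsto D_\alpha L(s,\gamma_s,\dot\gamma_s)$, with values in $L^1(\mathbb P\,\Pi)$, at which $\dot\gamma_t=v_t(\gamma_t)$ almost surely. Take $\beta(s)=(1-(s-t)/\eps)^+$ in \eqref{defp} and let $\eps\to0$. The integral converges in $L^1$ to $-D_\alpha L(t,\gamma_t,v_t(\gamma_t))$, which is $\G_t$-measurable.
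\end{proof}

\section{A uniqueness principle for the continuity equation}\label{sec:ce}
This section is deterministic. The measures below may be singular, and the field is only defined where there is mass.

\begin{Theorem}\label{thm:ce}
Let $m\in\mathcal C([a,b],\mptd)$ and $v\in L^2(m_tdt)$ solve \eqref{ce}. Assume that
\begin{equation}\label{defS}
S:=\liminf_{r\to0}\frac1{r^2}\int_a^b\V_r(m_t,v_t)\,dt<\infty .
\end{equation}
\begin{itemize}
\item[(a)] Let $n_t=f_tm_t$, with $0\le f_t\le1$, be a weakly continuous solution of \eqref{ce} with the same field $v$. Then $\int f_t^2\,dm_t$ is constant on $[a,b]$.
\item[(b)] Let $\eta$ be a probability measure on the integral curves of $v$, with marginals $m_t$. For every $t\in[a,b]$, $\eta$ is concentrated on a set on which $e_t$ is injective.
\item[(c)] For all $s,t\in[a,b]$, $\Ent(m_t)\le\Ent(m_s)+\sqrt{d|t-s|S}$.
\end{itemize}
\end{Theorem}
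\begin{proof}
At each time $t$ we use the variables $Z$, $G$ and $Y$ of \eqref{defV}. The density of $Y$ is $m^r=\theta_r*m_t$, which is smooth and positive. For $g\in L^1(m_t)$, set $g^r=\theta_r*(gm_t)/m^r$, so that $g^r(Y)=\bE[g(Z)|Y]$. Differentiating the Gaussian kernel gives $\nabla\theta_r*(gm_t)=-r^{-1}m^r\,\bE[g(Z)G\,|\,Y=\cdot\,]$. Hence
\begin{equation}\label{gradcov}
\nabla g^r(Y)=-\frac1r\Cov\big(g(Z),G\,|\,Y\big).
\end{equation}

\textit{Step 1: proof of (a).} Set
\[
Q_r(t)=\int(f_t^r)^2m^r\,dx,\qquad\delta_r(t)=\bE\big[\Var(f_t(Z)|Y)\big]=\int f_t^2\,dm_t-Q_r(t).
\]
For every continuous $g$, we have $\delta_r(t)\le\bE|f_t(Z)-g(Y)|^2$, which tends to $\|f_t-g\|^2_{L^2(m_t)}$ as $r\to0$. Hence $\delta_r(t)\to0$ for every $t$, and $0\le\delta_r\le1$.

The mollified equations are
\[
\partial_tm^r+\dive(v^rm^r)=0,\qquad\partial_t(f^rm^r)+\dive((fv)^rm^r)=0 .
\]
So $Q_r$ is absolutely continuous and, by \eqref{gradcov},
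\[
Q_r'=2\int\nabla f^r\cdot\big((fv)^r-f^rv^r\big)m^r\,dx=-\frac2r\,\bE\Big[\Cov(f(Z),G|Y)\cdot\Cov(f(Z),v(Z)|Y)\Big].
\]
We apply the Cauchy-Schwarz inequality to each covariance, and then to the expectation. Since $\Var(f(Z)|Y)\le1$, we obtain
\[
|Q_r'|\le\frac2r\,\V_r^{1/2}\,\Big(\bE\big[\Var(f(Z)|Y)^2|G|^2\big]\Big)^{1/2}\le\frac2r\,\V_r^{1/2}\,\big(\delta_r\,\bE|G|^4\big)^{1/4}.
\]
Therefore, for $s,t\in[a,b]$,
\[
|Q_r(t)-Q_r(s)|\le C\left(\frac1{r^2}\int_a^b\V_r\right)^{1/2}\left(\int_a^b\delta_r^{1/2}\right)^{1/2}.
\]
Along a sequence which realizes \eqref{defS}, the first factor is bounded. The second one tends to $0$ by dominated convergence. Since $Q_r(t)\to\int f_t^2dm_t$, (a) follows.

\textit{Step 2: proof of (b).} Fix $s\in[a,b]$ and $B\in\mathcal B$. We apply (a) to $n_t=(e_t)_\#(\mathbf 1_B(\gamma_s)\eta)$. Then $f_t(\gamma_t)$ is the conditional probability of $\{\gamma_s\in B\}$ given $\gamma_t$, and $f_s=\mathbf 1_B$. Hence
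\[
\int f_t^2\,dm_t=m_s(B)=\int f_t\,dm_t ,
\]
and $f_t\in\{0,1\}$ almost everywhere. Letting $B$ range over a countable generating algebra, we see that $\gamma_s$ is $\eta$ almost surely a Borel function of $\gamma_t$. We conclude by taking all rational $s$, since the curves are continuous.

\textit{Step 3: proof of (c).} By \eqref{gradcov},
\[
\frac d{dt}\Ent(m^r)=-\int\dive(v^r)\,m^r\,dx=\frac1r\,\bE\big[(v(Z)-v^r(Y))\cdot G\big].
\]
This is at most $r^{-1}(d\,\V_r)^{1/2}$ in absolute value. We integrate in time, and use that $\Ent(\theta_r*m)\to\Ent(m)$ in $[0,\infty]$ as $r\to0$.
\end{proof}

\section{Optimal trajectories neither branch nor merge}\label{sec:opt}
\subsection{Blurring a control}
\begin{Lemma}\label{lem:blur}
Let $(m,v)$ be a control of finite cost. Let $\beta:[0,T]\to[0,1]$ be Lipschitz, equal to $1$ on $[a,b]$ and to $0$ on $[b',T]$. For $0<r\le1$, there is a control $(m',w)$ with $m'_t=\theta_{r\beta(t)}*m_t$ such that
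\[
J(m',w)\le J(m,v)-\frac\lambda2\,\E\int_a^b\V_r(m_t,v_t)\,dt+C_\beta r^2\left(1+\E\int_0^{b'}\!\!\int L(x,v_t(x))\,dm_t\,dt\right).
\]
\end{Lemma}
\begin{proof}
Set $\sigma=r\beta$. For fixed $(\omega,t)$, let $Z$ have law $m_t$, and define
\[
Y=Z+\sigma G,\qquad V=v_t(Z)+\dot\sigma G,\qquad w_t(Y)=\bE[V|Y].
\]
Where $\sigma>0$, $w$ is a quotient of two convolutions. Where $\sigma=0$, we take $w=v$. So $w$ is progressively measurable. Testing \eqref{ce} against $(t,x)\mapsto\bE[\phi(x+\sigma(t)G)]$, with $\phi$ smooth, we get
\[
\frac d{dt}\int\phi\,dm'_t=\bE[\nabla\phi(Y)\cdot V]=\int\nabla\phi\cdot w_t\,dm'_t .
\]
Hence $(m',w)$ is a control.

By the uniform convexity of $L$,
\[
\bE[L(Y,w_t(Y))]\le\bE[L(Y,V)]-\frac\lambda2\,\bE|V-w_t(Y)|^2 .
\]
On $(a,b)$ we have $\sigma=r$ and $\dot\sigma=0$, so the last expectation is $\V_r(m_t,v_t)$. Since $G$ is centered and independent of $Z$, the linear terms in \eqref{taylor} have mean zero. Thus
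\[
\bE[L(Y,V)]\le\bE[L(Z,v_t(Z))]+C_\beta r^2\,\mathbf 1_{t<b'}\big(1+\bE[L(Z,v_t(Z))]\big).
\]
It remains to integrate in $t$ and $\omega$.
\end{proof}

\subsection{The interior of the time interval}
\begin{proof}[Proof of Theorem \ref{thm:mather}]
The field $v$ minimizes $J(m,\cdot)$, so $\eta$ exists by Lemma \ref{lem:super}.

Take $0<a<b<T$ and apply Lemma \ref{lem:blur} with $\beta(0)=0$ and $b'=T$. The control $(m',w)$ goes from $\mu$ to $\nu$. By \eqref{hypF}, its interaction cost exceeds that of $m$ by at most $\Lambda Tr^2$. Optimality gives
\[
\E\int_a^b\V_r(m_t,v_t)\,dt\le C_{a,b}\big(1+J(m,v)\big)r^2 .
\]
By Fatou's lemma, almost surely, \eqref{defS} holds on every compact subinterval of $(0,T)$. Fix such an $\omega$. By Theorem \ref{thm:ce}(b) and the continuity of the curves, any $\eta$ as in the statement is concentrated on a set where $e_t$ is injective, for each $t\in(0,T)$.

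If $\eta$ and $\eta'$ are two such measures, so is their average. Hence both are images of $m_{T/2}$ by the same map, and they coincide.
\end{proof}

\subsection{The initial time}
At $t=0$ the blurred control no longer starts from $\mu$. The lower bound \eqref{heatlower} compensates for this, and it is where absolute continuity is used.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be an optimal plan from $\mu$ to $\nu$, which induces $(m,v)$.

\textit{Step 1: bounded densities.} Assume that the density of $\mu$ is bounded by $M$, so that $M\ge1$. Let $b<T$. We apply Lemma \ref{lem:blur} with $a=0$ and $b'=(b+T)/2$. The control $(m',w)$ goes from $\theta_r*\mu$ to $\nu$. By Lemma \ref{lem:energy} and \eqref{heatlower},
\[
U(\mu)-KdMr^2\le U(\theta_r*\mu)\le J(m',w)\le U(\mu)-\frac\lambda2\,\E\int_0^b\V_r(m_t,v_t)\,dt+C_br^2 .
\]
This is the first estimate in \eqref{universal}. By Fatou's lemma, the quantity $S$ of \eqref{defS} on $[0,b]$ has expectation at most $C_bM$. Theorem \ref{thm:ce}(c) then gives the second estimate.

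Let $b\to T$ along a sequence. Almost surely, $m_t$ is absolutely continuous for all $t<T$. Moreover, by Theorem \ref{thm:ce}(b) applied to $\eta=\Pi(\omega)$, for each $t\in[0,T)$ the measure $\Pi(\omega)$ is concentrated on a set where $e_t$ is injective.

\textit{Step 2: general densities.} Let $B_j$ be the set where the density of $\mu$ is at most $j$. By Corollary \ref{cor:exist}, the plan $\Pi(\,\cdot\,|\gamma_0\in B_j)$ is optimal for its own marginals, and Step 1 applies to it. The sets $B_j$ increase to a set of full measure. So the last two conclusions of Step 1 hold for $\Pi$.

In particular, the conditional law of $\gamma$ given $(\omega,\gamma_0)$ is a Dirac mass, at a point which we denote by $X(\omega,\gamma_0)$. The law of $(\gamma_0,\gamma_t)$ under $\Pi$ is $\F_t$-measurable, so $X_t$ is $\F_t\otimes\mathcal B$-measurable up to null sets. Properties (i), (ii) and (iii) follow.

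\textit{Step 3: uniqueness.} The average of two optimal plans is optimal. So it is induced by a map, and the two plans coincide. By Corollary \ref{cor:exist}, the optimal control is unique.

\textit{Step 4: minimizing sequences.} Lift $(m^n,v^n)$ to a plan $\Pi_n$ by Lemma \ref{lem:super}. For a plan $\Pi'$ starting from $\mu$, set
\[
\Delta(\Pi')=\E\int\sup_t\,\mathrm{dist}\big(\gamma_t,X_t(\gamma_0)\big)\,\Pi'(d\gamma).
\]
This functional is affine, and $\E[\sup_tW_1(m^n_t,m_t)]\le\Delta(\Pi_n)$. Assume that $\Delta(\Pi_n)\ge\eps>0$ along a subsequence. By Lemma \ref{lem:compact} and Step 3, convex combinations $\tilde\Pi_n$ of this subsequence converge almost surely to $\Pi$. They all have initial marginal $\mu$. So Lusin's theorem, applied to $X(\omega,\cdot)$, and dominated convergence give $\Delta(\tilde\Pi_n)\to\Delta(\Pi)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feedback}]
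The properties of $U_t$ follow from Proposition \ref{prop:version} and Lemma \ref{lem:potential}. If $\mu$ is absolutely continuous, so is $m_t$. By Proposition \ref{prop:momentum}, for almost every $t$, almost surely,
\[
-D_\alpha L(t,\cdot,v_t)=p_t=\nabla u_t=D_\mu U_t(m_t,\cdot)\quad m_t\text{ almost everywhere}.
\]
The relation $p=-D_\alpha L(t,x,\alpha)$ is equivalent to $\alpha=-D_pH(t,x,p)$.
\end{proof}

\section{The case of the quadratic cost}\label{sec:quad}
When $L=\frac12|\alpha|^2$, the velocity is minus the gradient of a semiconcave function. It is then one-sided Lipschitz, which is not true for other costs.

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Let $\Pi$ be an optimal plan, which induces $(m,v)$. Set $K_t=\frac1{2(T-t)}$.

\textit{Step 1: a measurable family of potentials.} The $1$-semiconcave functions $u$ on $\T^d$ with $u(0)=0$ form a compact subset of $\mathcal C(\T^d)$. On this set, consider
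\[
u\mapsto\int\sup_{|\xi|\le1}\Big\{K_t\big(u(x+\xi)-u(x)-|\xi|^2\big)+v_t(x)\cdot\xi\Big\}\,m_t(dx).
\]
This function is non-negative, continuous in $u$ and measurable in $(\omega,t)$. By Proposition \ref{prop:momentum} and Fubini's theorem, its minimum is $0$ for almost every $(\omega,t)$. We choose a measurable minimizer and denote by $\bar u_t$ its product with $K_t$. Almost surely, $\Pi$ is concentrated on the set $\Gamma$ of the curves such that
\[
-\dot\gamma_t\in\partial^+\bar u_t(\gamma_t)\quad\text{for almost every }t .
\]
We fix such an $\omega$, and work with lifted curves.

\textit{Step 2: the backward flow.} Fix $s<T$. The functions $\bar u_t$, $t\le s$, are periodic and uniformly semiconcave, hence uniformly Lipschitz. Set $u^\eps_t=\theta_\eps*\bar u_t$, and let $B_\eps:\R^d\to\R^d$ be the map $y_s\mapsto y_0$ along the solutions of $\dot y=-\nabla u_t^\eps(y)$. It is a homeomorphism, it commutes with integer translations, and $B_\eps-\mathrm{Id}$ is bounded uniformly in $\eps$. Since $D^2u_t^\eps\le2K_t\,\mathrm{Id}$, its Lipschitz constant is at most $\exp\int_0^s2K_t\,dt=(1-s/T)^{-1}$. Along a subsequence, $B_\eps$ converges uniformly to a map $B$ with the same Lipschitz bound.

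Let $\gamma\in\Gamma$, and let $y$ be the solution with $y_s=\gamma_s$. Adding the semiconcavity inequalities of $\bar u_t$ at $\gamma_t$ and of $u_t^\eps$ at $y_t$, we obtain
\[
\frac12\frac d{dt}|y_t-\gamma_t|^2\ge-2K_t|y_t-\gamma_t|^2-2\|u_t^\eps-\bar u_t\|_\infty .
\]
By Gronwall's lemma, backward in time, $B_\eps(\gamma_s)\to\gamma_0$. Hence
\begin{equation}\label{back}
B(\gamma_s)=\gamma_0\quad\text{for all }\gamma\in\Gamma .
\end{equation}
It follows that $m_s(A)\le\mu(B(A))$ for every compact $A\subset\T^d$. This proves the last assertion of the theorem.

\textit{Step 3: the branching points form a small set.} Let $\gamma,\gamma'\in\Gamma$ start from the same point $x$, with $\gamma_s\ne\gamma'_s$. Choose a hyperplane $P=\{y_i=q\}$, with $q\in\mathbb Q$, which strictly separates $\gamma_s$ from $\gamma'_s$. The preimage by $B_\eps$ of the segment $[B_\eps(\gamma_s),B_\eps(\gamma'_s)]$ is a curve which joins $\gamma_s$ to $\gamma'_s$. So it meets $P$ at some point $z_\eps$. The segment shrinks to $x$, so $B_\eps(z_\eps)\to x$, and $z_\eps$ is bounded. Hence $x\in B(P)$.

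The union of the sets $B(P)$, over all such $P$ and all rational $s<T$, is small. At most one curve of $\Gamma$ starts from each point outside it. So $\Pi$ is induced by a map $X$, and (ii) follows from \eqref{back}. Adaptedness and uniqueness follow as in the proof of Theorem \ref{thm:main}.

\textit{Step 4: proof of \eqref{brenier}.} Fix $t<T$, and let $u_t$ be given by Proposition \ref{prop:momentum}(a). It is $K_t$-semiconcave, so $\varphi_t=\frac12|\cdot|^2-(T-t)u_t$ is convex. A convex function is differentiable outside a small set \cite{Za}, so $p_t=\nabla u_t$ holds $m_t$ almost everywhere. Taking $\beta$ affine in \eqref{defp}, we get
\[
\bar\E[\gamma_T-\gamma_t\,|\,\G_t]=-(T-t)\nabla u_t(\gamma_t).
\]
The law of $(\gamma_0,\gamma_t)$ under $\Pi$ is $\F_t$-measurable, and under it each variable is a function of the other. So $\G_t$ coincides, up to null sets, with the $\sigma$-field generated by $\F_t$ and $\gamma_0$. Since $(\omega,\gamma_0)$ has law $\mathbb P\otimes\mu$, this is \eqref{brenier}.
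\end{proof}

\section{Harmonic maps into the Wasserstein space}\label{sec:harm}
Our argument does not use the Euler-Lagrange equation, so it also applies when time is replaced by several parameters. This is the Dirichlet problem for measure-valued maps, introduced by Brenier \cite{Br03} and studied by Lavenant \cite{La}. Uniqueness is obtained in \cite{La} only in special cases. To our knowledge it has remained open, even for smooth data.

Let $\mathcal O\subset\R^n$ be a bounded Lipschitz domain, and let $Q$ be an open cube which contains $\overline{\mathcal O}$. Let $\bar m$ be smooth and positive on $\overline Q\times\T^d$, with $\bar m_z\in\mptd$ for all $z$. We consider the measurable families $(m_z)_{z\in Q}$ in $\mptd$ and the fields $v=(v^1,\dots,v^n)\in L^2(m_zdz)$ such that
\[
\partial_{z_i}m+\dive_x(v^im)=0\ \text{ in }Q\times\T^d\ \text{ for all }i,\qquad m_z=\bar m_z\ \text{ for }z\notin\mathcal O .
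\]
Their energy is $\mathcal E(m,v)=\int_{\mathcal O}\int|v|^2dm_z\,dz$.

\begin{Theorem}\label{thm:harm}
Two minimizers of $\mathcal E$ have the same $m_z$ for almost every $z$.
\end{Theorem}
\begin{proof}
Outside $\mathcal O$, we may replace each $v^i$ by the smooth field $-\bar m^{-1}\nabla_x\Delta_x^{-1}\partial_{z_i}\bar m$. This changes neither the constraint nor the energy. Let $m'$ and $m''$ be two minimizing families. Averaging the measures and the fluxes gives a minimizer $(m,v)$. By strict convexity, $v$ is also the velocity of $m'$ and of $m''$.

\textit{Step 1: the Sobolev estimate.} The function $\rho_s=\theta_{\sqrt s}*\bar m_z$ solves the continuity equation in $s$ with the smooth velocity $-\frac12\nabla\log\rho_s$. Let $\Psi_z$ be the flow of this field from $s=r^2$ back to $s=0$. It sends $\theta_r*\bar m_z$ to $\bar m_z$, and $\Psi-\mathrm{Id}=O(r^2)$ in $\mathcal C^1(\overline Q\times\T^d)$.

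Set $m^r=\theta_r*m$ and $v^r=\theta_r*(vm)/m^r$. The family $(\Psi_z)_\#m^r_z$ is admissible, with velocities $(\partial_{z_i}\Psi+D_x\Psi\,v^{i,r})\circ\Psi_z^{-1}$. By minimality,
\[
\mathcal E(m,v)\le\mathcal E(m^r,v^r)+O(r^2)=\mathcal E(m,v)-\sum_i\int_{\mathcal O}\V_r(m_z,v^i_z)\,dz+O(r^2).
\]
Outside $\mathcal O$, $v$ is uniformly Lipschitz in $x$, so $\V_r=O(r^2)$ there. Hence $\int_Q\V_r(m_z,v^1_z)\,dz=O(r^2)$.

\textit{Step 2: restriction to lines.} By the theorems of Fubini and Fatou, on almost every line parallel to the first axis, $(m,v^1)$ solves \eqref{ce} and satisfies \eqref{defS}. On almost every such line, $m'$ and $m''$ solve the same equation. They have continuous representatives, which are equal to $\bar m$ near the boundary of $Q$.

We apply Theorem \ref{thm:ce}(a) to $m'/2=fm$. Near the boundary, $f=\frac12$. So $\int f^2dm=\frac14$ along the whole line, while $\int f\,dm=\frac12$. Hence $f=\frac12$ and $m'=m''$.
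\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}
\subsection{Summary of the results}
Under Hypotheses \ref{hyp:L} and \ref{hyp:fin}, the arrival of information never splits mass during the transport. Splitting can only happen at the initial time, and it does not happen if $\mu$ is absolutely continuous. In that case the problem has a unique solution, given by a flow of maps, and the derivative of the value function provides the optimal feedback. For the quadratic cost, the expected destination of a particle is at each time the gradient of a convex function of its current position.

\subsection{Other costs and initial measures}
We use the uniform convexity of $L$ in an essential way, and the powers $|\alpha|^k$ with $k\ne2$ are not covered. For non-quadratic costs, we do not know whether it is enough that $\mu$ vanishes on small sets. Similarly, Theorem \ref{thm:harm} leaves open the case of boundary data which are only absolutely continuous. What is missing there is an analogue of \eqref{heatlower}.

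\subsection{Regularity of the optimal flow}
Our estimates are of Sobolev type. It would be interesting to know whether smooth positive data yield a smooth optimal flow. When the target takes finitely many values, revealed at a single date, this is a regularity question for Wasserstein barycenters.

\end{document}
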